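\documentclass[pra,aps,twocolumn,10pt,floatfix]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\begin{document}
\renewcommand{\r}{\mathbf{r}}
\renewcommand{\k}{\mathbf{k}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathcal{T}}

\title{Exact Reconstruction of the Dynamical Green's Function of Ultracold Quantum Gases via Two-Detuning Electromagnetically Induced Transparency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum of electromagnetically induced transparency (EIT) in a quantum gas is an integral over its single-particle Green's function, and existing reconstructions fit a few parameters of an assumed form. We show that the whole Green's function can be recovered without assuming any form. Both laser detunings are scanned, and the atoms that leave through the second ground state are counted. A closed formula then gives the Green's function at every momentum and time, for any stationary state of bosons or fermions, with explicit error bounds. The gas is neither released nor imaged. We also determine what the probe transmission alone can do. Finitely many spectra do not fix the Green's function. Two-detuning scans do fix it at any temperature, but their worst-case error falls at best logarithmically with the noise, whereas atom counting gives a power law. The three-dimensional Mott insulator and the one-dimensional Luttinger liquid serve as examples.
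\end{abstract}
\maketitle

\section{Introduction}

The single-particle Green's function of an ultracold gas contains its momentum distribution, its spatial coherence, and its excitation spectrum \cite{manybody}. Momentum-resolved photoemission gives access to it in the continuum \cite{Dao07,Stewart} and in optical lattices \cite{Bohrdt,Brown}, and a recent proposal reaches it in the time domain with a matter-wave microscope \cite{Weitenberg}. These methods need no model of the gas, but they convert momenta to positions and image the atoms. Doppler-sensitive Raman spectroscopy works inside the trap, and has been used to measure the static momentum distribution of a weakly interacting gas \cite{Shkedrov}.

Electromagnetically induced transparency (EIT) \cite{Fleischhauer} offers a weak optical probe that leaves the gas in place. Jiang \textit{et al.} proposed it for detecting Fermi pairing \cite{Jiang}. Dao \textit{et al.} showed that stored and retrieved light measures a momentum sum of the Green's function, which yields the local Green's function or an approximate dispersion in suitable limits \cite{Dao10}. Jen and Wang expressed the EIT susceptibility of an arbitrary quantum gas as an integral over its Green's function \cite{Jen13}.

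The work closest to ours is Ref.~\cite{Jen14}, where Jen and Wang took up the inverse problem. They found that the limited spatial bandwidth of the probe prevents a direct inversion. They therefore assumed the form of the Green's function and fixed its parameters from frequency moments of the spectrum, two parameters for a Mott insulator (MI) and one for a Luttinger liquid (LL). Such a procedure requires the phase of the gas to be known beforehand. To our knowledge it has remained open whether EIT determines the Green's function without this knowledge.

In this paper we solve the inverse problem. In section II we derive an exact inversion formula and bound its errors. The formula uses plane-wave beams and one observable beyond those of Ref.~\cite{Jen14}, the number of atoms lost through the second ground state. In section III we return to the probe susceptibility alone. We prove that finitely many spectra are insufficient, find which two-detuning scans are sufficient, and show that their inversion is necessarily unstable. Section IV treats the MI and the LL, and the last section discusses the limitations and summarizes.

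\section{Formulation and exact reconstruction}

\subsection{Formulation of the EIT scheme}

We consider $N$ bosons or fermions of mass $m$ in the internal state $|g\rangle$, in $d=1$, $2$, or $3$ dimensions ($\hbar=1$). Their number-conserving Hamiltonian $\hat H_g$ may contain any interaction, lattice, or trap. The gas is in a stationary state, with probability $p_n$ for the eigenstate $|n\rangle$ of energy $E_n$. The spectral weight for removing an atom of momentum $\k$ at an energy cost $E$ is
\begin{align}
\rho(\k,E)=\frac1N\sum_{\k',n,n'}&p_n|\langle n'|\hat g_{\k'}|n\rangle|^2\,\delta(\k-\k')\nonumber\\
&\times\delta(E-E_{n'}+E_n).
\end{align}
We write $d\rho=\rho\,d^dk\,dE$ and treat it as an arbitrary probability measure, which includes the thermodynamic limit. Its Fourier transform is the Green's function,
\begin{align}
G(\r,t)&=\frac1N\int d^dr'\,\langle\hat\psi_g^\dagger(\r'+\r,t)\hat\psi_g(\r',0)\rangle\nonumber\\
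&=\int d\rho\;e^{-i\k\cdot\r-iEt}.\label{G}
\end{align}
For a uniform gas this is $iG^<$ of Ref.~\cite{Jen14} divided by the density, up to a sign convention and a phase $e^{-i\mu t}$ from the chemical potential. In momentum space we write $\bar G(\k,t)=\int dE\,\rho(\k,E)e^{-iEt}$. Negative times follow by complex conjugation.

A weak probe $(\Omega_1,\k_1,\Delta_1)$ couples $|g\rangle$ to an excited state $|e\rangle$. A control field $(\Omega_2,\k_2,\Delta_2)$ couples $|e\rangle$ to a second ground state $|s\rangle$. The symbols denote the Rabi frequency (taken positive), the wavevector, and the detuning. We define $\delta=\Delta_1-\Delta_2$, $\k_r=\k_1-\k_2$, and $\omega_\k=\k^2/2m$. For $d<3$ the transverse motion is frozen, and the wavevectors are projected on the free directions.

As in Refs.~\cite{Jen13,Jen14}, the few atoms in $|e\rangle$ and $|s\rangle$ move freely, and their interaction with the gas is a constant shift absorbed in the detunings. Their amplitudes decay at the rates $\Gamma>0$ and $\gamma\ge0$, and an atom that decays leaves the three-level system. The case $\gamma=0$ is the model of those references. We take the sample to be optically thin.

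Vacuum noise does not contribute to normally ordered averages, and without it the Heisenberg equations are
\begin{align}
i\partial_t\hat e_{\k+\k_1}&=(\omega_{\k+\k_1}-\Delta_1-i\Gamma)\hat e_{\k+\k_1}\nonumber\\
&\quad-\Omega_2\hat s_{\k+\k_r}-\Omega_1\hat g_\k,\nonumber\\
i\partial_t\hat s_{\k+\k_r}&=(\omega_{\k+\k_r}-\delta-i\gamma)\hat s_{\k+\k_r}-\Omega_2\hat e_{\k+\k_1}.
\end{align}
To leading order in $\Omega_1$, the source evolves under $\hat H_g$ alone, $\hat g_\k(t)=\sum_E\hat g_{\k,E}e^{iEt}$. Components with different $E$ are uncorrelated in a stationary state. Let
\begin{align}
X&=E+\omega_{\k+\k_1}, & A&=X-\Delta_1-i\Gamma,\nonumber\\
Y&=E+\omega_{\k+\k_r}, & B&=Y-\delta-i\gamma,
\end{align}
and $D=AB-\Omega_2^2$, which does not vanish at real detunings. In the steady state each component obeys $A\hat e-\Omega_2\hat s=\Omega_1\hat g$ and $B\hat s=\Omega_2\hat e$. Hence $\hat e=\Omega_1B\hat g/D$ and $\hat s=\Omega_1\Omega_2\hat g/D$, and we obtain two signals,
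\begin{align}
\chi&\equiv\frac{\sum_\k\langle\hat g_\k^\dagger\hat e_{\k+\k_1}\rangle}{N\Omega_1}=\int d\rho\,\frac BD,\label{chi}\\
W&\equiv\frac{\sum_\k\langle\hat s_\k^\dagger\hat s_\k\rangle}{N\Omega_1^2}=\int d\rho\,\frac{\Omega_2^2}{|D|^2}.\label{W}
\end{align}
For $\gamma=0$, the partial fractions of $B/D$ turn Eq.~(\ref{chi}) into the plane-wave susceptibility of Refs.~\cite{Jen13,Jen14}, up to its constant prefactor. We call $W$ the transfer signal, since atoms leave through $|s\rangle$ at the rate $2\gamma N\Omega_1^2W$.

Both signals depend on the gas through the joint distribution of $X$ and $Y$. The difference of these two energies is a pure Doppler shift,
\begin{align}
X-Y=\frac{\k\cdot\k_2}{m}-\nu,\qquad\nu=\omega_{\k_r}-\omega_{\k_1},\label{Doppler}
\end{align}
from which the many-body energy $E$ has dropped out. The control detuning can therefore supply the momentum resolution that the probe lacks.

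\subsection{Inversion formula}

In the rest of this section we take $\gamma>0$ and define
\begin{align}
\zeta=\sqrt{1+\frac{\Omega_2^2}{\Gamma\gamma}}.
\end{align}
The control field reduces the resonant absorption of a single atom by the factor $\zeta^2$. With $\eta=\Delta_1-X$ and $z=\delta-Y$ we have $D=(\eta+i\Gamma)(z+i\gamma)-\Omega_2^2$, so Eq.~(\ref{W}) is a two-dimensional convolution. Its kernel contains the full Autler--Townes structure. Nevertheless, for $t_1\ge0$ and $u\ge0$ its Fourier transform is a simple exponential,
\begin{align}
\int d\eta\,dz\,\frac{e^{-i\eta t_1+izu}}{|D|^2}=\frac{\pi^2}{\zeta\Gamma\gamma}\,e^{-\zeta(\Gamma t_1+\gamma u)}.\label{kernel}
\end{align}

To prove Eq.~(\ref{kernel}), write $D=(z+i\gamma)[\eta-\eta_0(z)]$ with
\begin{align}
\eta_0(z)=-i\Gamma+\frac{\Omega_2^2}{z+i\gamma}.
\end{align}
For real $z$, ${\rm Im}\,\eta_0=-\Gamma(z^2+\zeta^2\gamma^2)/(z^2+\gamma^2)$. The $\eta$ integral is the transform of a Lorentzian, $\int d\eta\,e^{-i\eta t_1}|\eta-\eta_0|^{-2}=\pi e^{-i\eta_0t_1}/|{\rm Im}\,\eta_0|$. The left side of Eq.~(\ref{kernel}) thus equals
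\begin{align}
\frac\pi\Gamma\int dz\,\frac{e^{izu-i\eta_0(z)t_1}}{z^2+\zeta^2\gamma^2}.
\end{align}
The numerator is analytic and bounded for ${\rm Im}\,z\ge0$, so we close the contour around the single pole $z=i\zeta\gamma$. Since $\Omega_2^2=\Gamma\gamma(\zeta^2-1)$, we have $\eta_0(i\zeta\gamma)=-i\zeta\Gamma$, and the residue gives Eq.~(\ref{kernel}). Related power-broadening factors occur in Doppler-averaged three-level spectra \cite{Feld}, and kernels of this type occur as spectral densities of random fields \cite{Heine}.

Setting $t_1=u=0$ shows that the integral of $W$ over both detunings is $\pi^2\Omega_2^2/(\zeta\Gamma\gamma)$ for every gas. We normalize the Fourier transform of the scan accordingly,
\begin{align}
\T(t,u)=\frac{\int d\Delta_1d\Delta_2\,W\,e^{-i\Delta_1t-i\Delta_2u}}{\int d\Delta_1d\Delta_2\,W}.\label{T}
\end{align}
The phase here is $\Delta_1t+\Delta_2u=\eta(t+u)-zu+Xt+(X-Y)u$. The integrals converge absolutely, so we may integrate over the detunings first. For $t,u\ge0$, Eqs.~(\ref{Doppler}) and (\ref{kernel}) give
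\begin{align}
\T(t,u)&=e^{-\zeta\Gamma t-\zeta(\Gamma+\gamma)u+i\nu u}\,\Phi(\k_2u/m,t),\label{TPhi}\\
\Phi(\r,t)&\equiv\int d\rho\;e^{-i\k\cdot\r-iXt}.
\end{align}
Any separation $\r$ is reached by pointing the control beam along $\r$ and choosing $u=mr/k_2$. Moreover $X$ differs from $E$ only by the known kinetic energy $\omega_{\k+\k_1}$. This proves our main result.

\textit{For every stationary state, every control strength, and all $\k$, $\r$, and $t\ge0$,}
\begin{align}
\Phi(\r,t)&=e^{\zeta\Gamma t+r/\ell-i\nu u}\,\T(t,u)\Big|_{\k_2\parallel\r,\;u=mr/k_2},\label{main1}\\
\bar G(\k,t)&=e^{i\omega_{\k+\k_1}t}\int\frac{d^dr}{(2\pi)^d}\,e^{i\k\cdot\r}\,\Phi(\r,t),\label{main2}
\end{align}
\textit{where}
\begin{align}
\ell=\frac{k_2}{m\zeta(\Gamma+\gamma)}.
\end{align}
Equation (\ref{main2}) is a Fourier transform in the sense of distributions, so a condensate peak is allowed. No frequency moment of $\rho$ has to exist, and no analytic continuation is involved.

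At equal times the last step is unnecessary, because $G(\r,0)=\Phi(\r,0)$. In the frequency domain this is the sum rule
\begin{align}
\int d\Delta_1W=\int\frac{d\rho\;\;\pi\Omega_2^2(\Gamma+\gamma)/(\Gamma\gamma)}{(\Delta_2-\k\cdot\k_2/m+\nu)^2+\zeta^2(\Gamma+\gamma)^2}.\label{sum}
\end{align}
The right side is the momentum distribution along $\k_2$ folded with a known Lorentzian, however strong the interactions in the gas.

A single beam geometry suffices when $\rho$ depends on $\k$ only through $|\k|$, as in an isotropic gas or a reflection-symmetric 1D gas. To see this, write $\Phi(\r,t)=e^{-i\omega_{\k_1}t}F(\r+\k_1t/m,t)$ with
\begin{align}
F(\y,t)=\int d\rho\;e^{-i\k\cdot\y-i(E+\omega_\k)t}.\label{F}
\end{align}
By symmetry $F$ depends only on $|\y|$ and $t$. For the counterpropagating beams of Ref.~\cite{Jen14}, Eq.~(\ref{TPhi}) gives $F$ at $|\y|=|k_1t-k_2u|/m$, and this covers $[0,\infty)$ as $u$ runs over $[0,\infty)$.

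\subsection{Experimental setup and error bounds}

The measurement uses two continuous beams. A state-selective process removes atoms from $|s\rangle$ at the rate $2\gamma$ and detects them, for example by ionization or fluorescence. The detunings are scanned with equal dwell times, and each count is labeled by the current $(\Delta_1,\Delta_2)$. Then $\T(t,u)$ is estimated by the mean of $e^{-i\Delta_1t-i\Delta_2u}$ over the counts. The atom number, probe power, and detection efficiency cancel if they are constant during the scan.

Suppose that $M$ counts are recorded at a rate low enough for them to be independent. Each term in the mean has unit modulus, so the variance is at most $1/M$. If the scanned region omits a fraction $p_{\rm out}$ of the integrated signal, the bias is at most $2p_{\rm out}$. The root-mean-square (rms) error of Eq.~(\ref{main1}) therefore obeys
\begin{align}
\delta\Phi(\r,t)\le\varepsilon_M\,e^{\zeta\Gamma t+r/\ell},\quad\varepsilon_M=M^{-1/2}+2p_{\rm out}.\label{err1}
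\end{align}
At $t=0$ this is the error of $G(\r,0)$.

For the dynamics, consider the Green's function at momentum $\k_0$ with resolution $\sigma$, namely $G_f(t)=\int d^dk\,f(\k)\bar G(\k,t)$ with $f=e^{-|\k-\k_0|^2/2\sigma^2}$. By Eq.~(\ref{main2}), $G_f=\int d^dr\,h(\r)\Phi(\r,t)$, where
\begin{align}
h(\r)&=\int\frac{d^dk}{(2\pi)^d}f(\k)\,e^{i\k\cdot\r+i\omega_{\k+\k_1}t},\nonumber\\
|h(\r)|&=(\sigma L)^{d/2}\,\frac{e^{-|\r-\r_c|^2/2L^2}}{(2\pi L^2)^{d/2}}.
\end{align}
Here $L^2=\sigma^{-2}+\sigma^2t^2/m^2$ and $\r_c=-(\k_0+\k_1)t/m$. The rms error of $G_f$ is at most $\int d^dr\,|h|\,\delta\Phi$. Using $e^{r/\ell}\le e^{r_c/\ell}\prod_j2\cosh[(\r-\r_c)_j/\ell]$, we find
\begin{align}
\delta G_f(t)\le\varepsilon_M\,(4\sigma L)^{d/2}\exp\Big(\zeta\Gamma t+\frac{r_c}{\ell}+\frac{d\,L^2}{2\ell^2}\Big).\label{err2}
\end{align}
At any fixed time and momentum resolution, the error is thus linear in $\varepsilon_M$, with a coefficient that does not depend on the gas.

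We can also bound the cost in atoms. The total loss rate is $2N\Omega_1^2\,{\rm Im}\,\chi$, because ${\rm Im}(B/D)=(\Gamma|B|^2+\gamma\Omega_2^2)/|D|^2$. At fixed $\Delta_2$, the function $B/D$ is analytic for ${\rm Im}\,\Delta_1\ge0$ and behaves as $-1/\Delta_1$ at infinity, so $\int d\Delta_1{\rm Im}\,\chi=\pi$. A scan of width $\Delta_{\rm scan}$ in $\Delta_2$ therefore removes on average at most $\zeta\Gamma\Delta_{\rm scan}/[\pi(1-p_{\rm out})\Omega_2^2]$ atoms for each one that leaves through $|s\rangle$. This number is independent of $N$.

For a sense of scale we take the $^{87}$Rb line to $|24{\rm P}_{3/2}\rangle$ used in Ref.~\cite{Jen14}, with $\Gamma^{-1}=28.3~\mu$s and a wavelength near $0.30~\mu$m. The choice $\gamma=\Gamma/4$ and $\Omega_2=\Gamma/2$ gives $\zeta=\sqrt2$, $\ell\approx0.25~\mu$m, and $1/(\zeta\Gamma)\approx20~\mu$s. Although the inversion is exact for every $\Omega_2$, the error bounds favor such a moderate control field.

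\section{Reconstruction from the probe susceptibility alone}

We now ask what can be learned from $\chi$ without counting atoms. This section allows any $\gamma\ge0$, and so includes the setting of Ref.~\cite{Jen14} unchanged. The counterexamples below are nonnegative spectral weights and are not tied to a particular Hamiltonian. They constrain the methods that assume no model of the gas.

\subsection{Finitely many spectra}

By a spectrum we mean $\chi$ as a function of $\Delta_1$, with $\Delta_2$, $\Omega_2$, and the beam directions fixed. \textit{If $\rho$ has a continuous positive density on some open set of $(\k,E)$, then for any finite collection of spectra there is a different spectral weight that reproduces them all exactly.} In particular, the frequency moments cannot determine $G$, even if all of them are known.

The proof is a dimension count of the kind used by Lipshitz \cite{Lipshitz}. The real and imaginary parts of $B/D$ for the chosen settings form a finite list of real rational functions of $\k$ and $E'=E-\Delta_1$. Write them as $P_j/Q$, $j=1,\dots,j_0$, with a common denominator that has no real zero. Let $b$ bound the degrees of $P_j$ and $Q$ in $E'$. For $i+l\le n$,
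\begin{align}
\partial_{k_x}^i\partial_{E'}^l\frac{P_j}{Q}=\frac{P_{jil}}{Q^{n+1}},\qquad\deg_{E'}P_{jil}\le b(n+1).
\end{align}
There are $(n+1)(n+2)/2$ vectors $(P_{1il},\dots,P_{j_0il})$. They lie in a space of dimension $j_0[b(n+1)+1]$ over the field of real rational functions of $\k$, so they are linearly dependent for large $n$. Clearing denominators gives a nonzero operator
\begin{align}
\mathcal L=\sum_{i+l\le n}c_{il}(\k)\,\partial_{k_x}^i\partial_E^l
\end{align}
with real polynomial coefficients, which annihilates every kernel for every $\Delta_1$.

Let $\varphi(\k,E)$ be real and smooth, with compact support in the open set. Since $\mathcal L^\dagger\partial_E$ is a nonzero operator with polynomial coefficients, we can choose $\varphi$ so that $\rho'=\mathcal L^\dagger\partial_E\varphi\ne0$. Integration by parts shows that $\rho'$ contributes nothing to any of the spectra. Its integral vanishes because $\partial_E$ commutes with $\mathcal L^\dagger$. Adding a small multiple of $\rho'$ to $\rho$ therefore gives the required spectral weight.

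\subsection{Two-detuning scans at zero and finite temperature}

The situation changes when both detunings are scanned. Fix $\k_1$ and $\Omega_2$, and let $\chi(\Delta_1,\Delta_2)$ be known for the control wavevectors in a nonempty set $\mathcal C$. \textit{If no nonzero homogeneous polynomial vanishes on $\mathcal C$, these scans determine $G$ among all ground states and thermal states. Otherwise they fail to determine a general spectral weight.} One direction is thus enough in 1D, any infinite set of directions in 2D, and an arbitrarily small solid angle in 3D. The criterion is that of the sharp Cram\'er--Wold theorem \cite{CW}. That theorem assumes finite moments of all orders, which contact interactions violate through their $k^{-4}$ momentum tail, so we give a proof that needs no moments.

We first show that
\begin{align}
\Lambda(\tau,\y)=\int d\rho\;e^{-\tau X+\k\cdot\y}
\end{align}
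is finite for all $\y$ and all $\tau$ in some interval $(0,\tau_0)$. In a ground state $E$ is bounded below, so the integrand is bounded. In the grand canonical ensemble at inverse temperature $\beta$, the weights obey $p_ne^{-\beta(E+\mu)}=p_{n'}$. Multiplying $\rho$ by $e^{-\beta(E+\mu)}$ therefore replaces the occupation $n_\k$ by $\langle\hat g_\k\hat g_\k^\dagger\rangle\le1+n_\k$. For $0<\tau<\beta$ we have $e^{-\tau(E+\mu)}\le1+e^{-\beta(E+\mu)}$, and so
\begin{align}
\Lambda\le\frac{e^{\tau\mu}}{N}\sum_\k(1+2n_\k)\,e^{-\tau\omega_{\k+\k_1}+\k\cdot\y}<\infty.
\end{align}
The bound stays finite in the thermodynamic limit at fixed density. It follows that $\Lambda$ is entire in $\y$ and analytic for $0<{\rm Re}\,\tau<\tau_0$.

Next we identify the content of one scan. The kernel $B/D=(A-\Omega_2^2/B)^{-1}$ is analytic and bounded by $1/\Gamma$ for ${\rm Im}\,\delta>0$, and is continuous up to the real axis. Data with $\gamma=0$ therefore determine those with $\gamma>0$ through the Poisson integral in $\delta$, and we may assume $\gamma>0$. We expand $B/D=\sum_{n\ge0}\Omega_2^{2n}A^{-n-1}B^{-n}$ and insert $A^{-n-1}=i^{n+1}\int_0^\infty dt\,t^ne^{-iAt}/n!$, together with the same formula for $B$. This is justified when ${\rm Im}A\,{\rm Im}B>\Omega_2^2$, and the result extends by analyticity to all $A$ and $B$ in the lower half plane. We obtain
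\begin{align}
\chi={}&i\int_0^\infty dt_1\,e^{(i\Delta_1-\Gamma)t_1}S(t_1,0)\nonumber\\
&+\int_0^\infty\!\!\int_0^\infty dt_1dt_2\,e^{i\Delta_1t_1+i\delta t_2}\,\mathcal K\,S(t_1,t_2),\label{chiS}
\end{align}
where
\begin{align}
\mathcal K&=-i\Omega_2\sqrt{t_1/t_2}\,J_1(2\Omega_2\sqrt{t_1t_2})\,e^{-\Gamma t_1-\gamma t_2},\\
S&=\int d\rho\,e^{-iXt_1-iYt_2}=e^{-i\nu t_2}\Phi\Big(-\frac{\k_2t_2}{m},t_1+t_2\Big).\label{S}
\end{align}
The Bessel function obeys $|J_1(x)|\le|x|/2$, so $|\mathcal K|\le\Omega_2^2t_1e^{-\Gamma t_1-\gamma t_2}$ is integrable. The first term of Eq.~(\ref{chiS}) is then the limit of $\chi$ as $\delta\to\infty$, and Fourier inversion of the remainder gives $\mathcal KS$. Since $\mathcal K\neq0$ almost everywhere and $S$ is continuous, a scan is equivalent to knowing $S$ for $t_1,t_2\ge0$.

On the ray $(t_1,t_2)=(1-\lambda,\lambda)t$ with $0\le\lambda\le1$, $S$ is the characteristic function of $X-\lambda\k\cdot\k_2/m$, up to a known phase. The scan therefore fixes the distribution of this variable, and with it $\Lambda(\tau,\lambda\tau\k_2/m)$.

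Now let two states give the same scans. At fixed real $\tau$, expand the difference of their functions $\Lambda$ in homogeneous polynomials of $\y$. The difference vanishes on a segment along each $\k_2\in\mathcal C$, so each polynomial vanishes on $\mathcal C$, and hence identically. The two functions $\Lambda$ then agree for all $\y$, and by analyticity for complex $\tau$. Taking $\tau=\tau_0/2+it$ and $\y=-i\r$ shows that the two finite measures $e^{-\tau_0X/2}d\rho$ have the same Fourier transform. The spectral weights are therefore equal.

Conversely, let a nonzero homogeneous polynomial $P$, which we may take real, vanish on $\mathcal C$. Put $\rho'=P(\nabla_\k)\varphi(\k,X)$, with $\varphi$ as in section III\,A and the derivatives taken at fixed $X$. Its contribution to $\Phi(\r,t)$ contains the factor $P(i\r)$, which vanishes on every line along a vector of $\mathcal C$. By Eq.~(\ref{S}), adding a small multiple of $\rho'$ where $\rho$ has a continuous positive density changes neither the scans nor the normalization.

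\subsection{Sensitivity to noise}

Equation (\ref{S}) shows that the susceptibility sees $\Phi$ directly only in the cone $r\le k_2t/m$. In particular, it reaches $G(\r,0)$ only by analytic continuation. The transfer signal is quadratic in the atomic amplitude, and Eq.~(\ref{TPhi}) contains $S(t+u,-u)$, whose two time arguments have opposite signs. This is the analog of the rephasing signal of two-dimensional spectroscopy \cite{Jonas}. Without it the problem is one of limited-angle tomography, which is known to be severely ill posed \cite{Natterer}. We now quantify this for EIT.

Fix a separation $\r_0=r_0\hat{\mathbf x}$, and put $q=\pi/(2r_0)$, $V=(k_1+k_2)/m$, and $E_c={\rm e}\,qV$, where ${\rm e}=2.718\ldots$. For an integer $n\ge1$, let $\xi_1,\dots,\xi_n$ be independent unbiased signs. Let $Z\ge0$ be an independent gamma variable with characteristic function $\langle e^{-iZt}\rangle=(1+iE_ct)^{-n-2}$. Define
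\begin{align}
\k=q\,\hat{\mathbf x}\sum_j\xi_j,\qquad E+\omega_\k=\frac{n^2q^2}{2m}+Z.
\end{align}
Let $\rho_\pm$ give weight $n^{-2}$ to the distribution of $(\k,E)$ conditioned on $\prod_j\xi_j=\pm1$, and the remaining weight to $\k=0$, $E=0$. For every $n$, both satisfy
\begin{align}
E\ge0,\qquad\int d\rho\,(E+\omega_\k)\le\frac{q^2}{2m}+3E_c.\label{class}
\end{align}
Their transforms (\ref{F}) differ by
\begin{align}
|F_+-F_-|=\frac{2}{n^2}\,\frac{|\sin qy_x|^n}{(1+E_c^2t^2)^{1+n/2}}.
\end{align}
At $t=0$ and $\y=\r_0$ this gives $|G_+-G_-|=2/n^2$.

On the other hand, $S(t_1,t_2)$ equals $F(\y,t)$ up to a known phase, with $t=t_1+t_2$ and $\y=(\k_1t_1+\k_rt_2)/m$. For $t_1,t_2\ge0$ we have $|\y|\le Vt$, so $|\sin qy_x|\le E_ct/{\rm e}$ and $|S_+-S_-|\le2e^{-n}/(1+E_c^2t^2)$. Equation (\ref{chiS}) then gives
\begin{align}
|\chi_+-\chi_-|\le2C_0e^{-n},\qquad C_0=\frac1\Gamma+\frac{\pi\Omega_2^2}{2E_c\Gamma^2}.
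\end{align}
This holds for all detunings, beam directions, and $\gamma>0$, and by continuity for $\gamma=0$. Given $\varepsilon<C_0$, choose $n=\lceil\ln(C_0/\varepsilon)\rceil$. The data $(\chi_++\chi_-)/2$ are then within $\varepsilon$ of both susceptibilities. \textit{Hence any reconstruction from susceptibilities known to within $\varepsilon$ has an error}
\begin{align}
\delta G(\r_0,0)\ge\lceil\ln(C_0/\varepsilon)\rceil^{-2}\label{lower}
\end{align}
\textit{for some spectral weight in the class (\ref{class}).}

For comparison, suppose that $W$ is known to within $\varepsilon$, for the same class. By Eq.~(\ref{kernel}), the normalized $W$ is the distribution of $(\Delta_1,\delta)=(X+\eta,Y+z)$, where $\eta$ and $z$ have Lorentzian marginals. In the class (\ref{class}), $X$ and $Y$ are nonnegative with bounded means. By Markov's inequality, the square $|\Delta_1|,|\delta|\le R$ omits a fraction $O(1/R)$ of the signal. Integrating the data over this square and dividing by the known normalization gives $\T$ with an error $O(\varepsilon R^2+1/R)$. The choice $R\propto\varepsilon^{-1/3}$ yields
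\begin{align}
\delta G(\r_0,0)=O(\varepsilon^{1/3}).
\end{align}
Counting the transferred atoms thus replaces the logarithm of Eq.~(\ref{lower}) by a power law.

\section{Examples: 3D Mott insulator and 1D Luttinger liquid}

We apply the reconstruction to the two systems of Ref.~\cite{Jen14}, with the laser parameters of section II\,C.

\subsection{Reconstruction of Green's function in MI}

For bosons in a single band, $\hat\psi_g(\r)=\sum_\R\hat g_\R w(\r-\R)$, where $w$ is the Wannier function. Reference \cite{Jen14} takes $\bar G\propto|\tilde w(\k)|^2e^{-iUt/2}$ with a Gaussian $w$, and extracts its width and the on-site interaction $U$. The tunneling $J$ does not appear in this form.

Equation (\ref{main1}) reaches the tunneling correlations with no knowledge of $w$. Because the Wannier functions are orthonormal, Eq.~(\ref{G}) at a lattice vector is $G(\R,0)=\langle\hat g_\R^\dagger\hat g_{\bf0}\rangle/n_0$ for uniform filling $n_0$. To first order in $J/U$ the ground state is $[1+(J/U)\sum\hat g_\R^\dagger\hat g_{\R'}]|n_0\rangle$, where the sum runs over ordered pairs of neighbors. This gives $\langle\hat g_\R^\dagger\hat g_{\R'}\rangle=2n_0(n_0+1)J/U$ on a bond. With the control beam along a lattice axis and lattice constant $a_L$, we find to this order
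\begin{align}
e^{a_L/\ell}\,\big|\T(0,ma_L/k_2)\big|=\frac{2(n_0+1)J}{U}.
\end{align}
For the values $n_0=1$, $a_L=426$~nm, and $J/U=0.014$ of Ref.~\cite{Jen14}, the right side is $0.056$, and the statistical error is below $6/\sqrt M$.

At $t>0$, a single hole band gives $\bar G(\k,t)\propto e^{-iE_h(\k)t}$, so the phase of Eq.~(\ref{main2}) yields the dispersion $E_h(\k)$ point by point. For the same parameters the bandwidth $12J$ produces a phase of only about $0.03$~rad in the time $1/(\zeta\Gamma)$. Resolving the dispersion in practice calls for a narrower transition.

\subsection{Reconstruction of Green's function in Luttinger liquid}

With energies measured from the chemical potential, the LL Green's function of Refs.~\cite{Jen13,Jen14} factorizes as
\begin{align}
G_{\rm LL}(x,t)=\Big[1+\frac{i(vt+x)}{a}\Big]^{-\alpha}\Big[1+\frac{i(vt-x)}{a}\Big]^{-\alpha}.
\end{align}
Here $\alpha=1/(4\kappa)$, $\kappa$ is the Luttinger parameter, $v$ the sound velocity, and $a$ the cutoff length. The two factors are the characteristic functions of independent gamma variables $q_\pm$, with $k=q_+-q_-$ and $E=v(q_++q_-)$. Therefore
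\begin{align}
\rho_{\rm LL}\propto(E^2-v^2k^2)^{\alpha-1}e^{-aE/v}\,\theta(E-v|k|).\label{rhoLL}
\end{align}
This density is continuous and positive for $E>v|k|$. By section III\,A, the LL spectrum of Ref.~\cite{Jen14} is shared exactly by other spectral weights, so agreement with it does not establish the LL form. By section III\,B, a two-detuning scan in the same geometry does establish it.

With the transfer signal the test is direct. At equal times and $x=k_2u/m$,
\begin{align}
e^{x/\ell}\,|\T(0,u)|=(1+x^2/a^2)^{-\alpha}.\label{LLx}
\end{align}
The tail gives $\kappa$ without the values of $v$ and $a$ that the first-moment formula of Ref.~\cite{Jen14} requires. For $a=0.12~\mu$m and $x=5a$, the right side is $0.44$ at $\kappa=1$ and $0.92$ at $\kappa=10$, and the statistical error is below $12/\sqrt M$. Integrating Eq.~(\ref{rhoLL}) against $e^{-iEt}$ gives the prediction for Eq.~(\ref{main2}),
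\begin{align}
\bar G_{\rm LL}(k,t)\propto\Big(\frac{|k|}{a+ivt}\Big)^{\alpha-\frac12}K_{\alpha-\frac12}\big(|k|(a+ivt)\big),
\end{align}
where $K$ is the modified Bessel function. At long times this behaves as $t^{-\alpha}e^{-iv|k|t}$. The same scan thus contains the linear dispersion and a temporal exponent, which must match the spatial one in Eq.~(\ref{LLx}).

\section{Discussion and Summary}

The scheme may be viewed as photoemission in which the control laser takes the place of the time of flight. The probe ejects an atom from the gas, and the control field analyzes its velocity before it decays. Equation (\ref{kernel}) shows that the two steps can be separated exactly, even when the control field strongly dresses the levels. As in photoemission \cite{Stewart,Brown}, the outcome is the occupied part of the spectral function, averaged over the sample. Since $\hat H_g$ is arbitrary, the formula applies equally to paired Fermi gases and to mixtures.

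The results have three limitations. First, they are exact within the weak-probe model of section II\,A. Collisions or forces acting on the atoms in $|e\rangle$ and $|s\rangle$, pure dephasing, and spontaneous decay from $|e\rangle$ back into the three-level system must be negligible. Second, the stable inversion needs $\gamma>0$ and atom counting, and Eq.~(\ref{lower}) shows that no processing of the susceptibility can replace them. Third, the errors grow exponentially beyond the length $\ell$ and the time $1/(\zeta\Gamma)$. Narrow lines are therefore essential, and for small samples the counts must be pooled over many preparations.

In summary, two-detuning EIT spectroscopy determines the complete single-particle Green's function $G^<$ of a quantum gas with no assumption about its form. The probe susceptibility suffices in principle at any temperature, although finitely many spectra do not. The transfer signal gives the closed inversion of Eqs.~(\ref{main1}) and (\ref{main2}), with errors bounded by Eqs.~(\ref{err1}) and (\ref{err2}). EIT can thus be used to test a proposed many-body description as well as to fit its parameters.

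\end{document}
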